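\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\title[Entanglement spectrum of Euler insulators]
{Wiener--Hopf factorization and the entanglement spectrum of Euler insulators}
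\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Euler number of a two-dimensional $PT$-symmetric insulator with two occupied bands is a signed count of the crossings in its entanglement spectrum, and we determine the least number of crossings in every phase. This settles a conjecture of Takahashi and Ozawa.
The proof extends the Fermi projection by Wiener--Hopf factorization, and it relates the entanglement spectrum to the Wilson loop in every dimension without adding occupied bands.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the entanglement spectrum of band insulators whose topology is invisible to $K$-theory.
Our main example is the Euler insulator, for which we prove an index formula.

A stable topological invariant of an insulator forces gapless boundary states.
A {\em fragile} invariant \cite{PWV18} can be destroyed by adding a trivial occupied band, and it does not force such states \cite{BD23}.
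The standard example occurs in two dimensions under space-time inversion ($PT$) symmetry.
Two occupied bands then form a real plane bundle on the Brillouin torus.
Its Euler number $e$ is an integer, and it is nonzero for the flat bands of twisted bilayer graphene \cite{APY19}.
Only the parity of $e$, the second Stiefel--Whitney number, is stable.
Boundary signatures of nonstable topology have been found under special boundary conditions \cite{SEB20,NNAB22}.

Another place to look is the entanglement spectrum of Li--Haldane \cite{LH08}.
For free fermions it is determined by the compression of the Fermi projection to a half-space \cite{Pe03}.
Fidkowski \cite{Fi10} showed that it detects the stable phases with protected edge states.
Turner--Zhang--Vishwanath \cite{TZV10} and Hughes--Prodan--Bernevig \cite{HPB11} showed that inversion symmetry can keep it gapless even when the physical edge is gapped.
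Its spectral flow was compared with that of the Wilson loop in \cite{FJK11,LY15}.
Takahashi--Ozawa \cite{TO23} found that $PT$ symmetry induces a particle-hole symmetry of the entanglement spectrum, which protects a crossing when $e$ is odd. They treated further stable classes in \cite{TO24}.
On numerical evidence, they conjectured in \cite{TO23} that the Euler number itself equals the number of crossings, each counted with its degree.
The particle-hole symmetry gives no protection when $e$ is even, and we know of no earlier proof that a crossing must exist in that case.

We settle this conjecture, and show that it needs signs.
To a crossing of degree $m$ we attach an integer $\iota$ with $|\iota|\le m$ and $\iota\equiv m \pmod 2$, and we prove that $e=\sum\iota$ (Theorem~\ref{thmEuler}).
At a linear crossing, $\iota=\pm1$ is read off from the two entanglement modes that cross.
Without signs the equality fails for individual Hamiltonians, but it holds for the minimum over a phase, with one exception.
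The least value of $\sum m$ is $|e|$ unless there are exactly four bands. With four bands it is $\max(|e|,|e'|)$, where $e'$ is the Euler number of the empty bands (Theorem~\ref{thmMin}).

These results follow from two theorems that hold in every dimension, for any number of bands, and for symmetries that either fix or exchange the two sides of the cut.
The first says that a phase has a representative with gapped entanglement spectrum if and only if it has a representative made of decoupled layers (Theorem~\ref{thmGap}).
The second gives an explicit unitary matrix, built from the entanglement energies and modes, that is homotopic to the Wilson loop and whose $(-1)$-eigenspace consists of the values of the zero modes (Theorem~\ref{thmW}).

The method comes from Hayashi \cite{Ha23,Ha25}.
When a half-space compression of a Hamiltonian is invertible, he extends the Hamiltonian from the unit circle to a disk by the Wiener--Hopf factorization of Gohberg--Kre\u{\i}n \cite{GK58,CG81}.
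In \cite{Ha25}, inversion symmetry interchanges the extensions inside and outside the circle, and the resulting bundle is studied in equivariant $K$-theory.
We apply this extension to the spectrally flattened Hamiltonian, and add two observations.
First, the two extensions are then inverse to each other, so a symmetry that exchanges the half-spaces acts on a {\em single} disk.
In particular, the extended Bloch bundle of a $PT$-symmetric system is real.
Second, the Wiener--Hopf factor, after projection to the occupied bands, can be continued through the crossings, where the canonical factorization ceases to exist.
Bundles of decaying solutions like the one we use appear in Graf--Porta \cite{GP13}, and factorizations adapted to the tenfold way were developed in \cite{ACOV23}.

We never pass to $K$-groups, and this is what keeps the Euler class visible.
Our setting is limited to translation-invariant free fermions with a smooth Fermi projection and one flat cut between unit cells.
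We make no claim about disorder or about the energy spectrum of a physical edge.

Sect.~\ref{Sect2} fixes the notation and constructs the extension.
Sect.~\ref{Sect3} contains the two general theorems, and Sect.~\ref{Sect4} the formula for the Euler number.
The examples of Sect.~\ref{Sect5} show that the resulting bounds are sharp.

\section{Preliminaries}
\label{Sect2}
We write $\T$ for the unit circle and $\D$ for the closed unit disk.
Inner products are antilinear in the first variable.

\subsection{Toeplitz operators and entanglement spectra}
\label{Sect2.1}
Let $L^2=L^2(\T,\C^N)$, with the normalized measure.
Let $L^2_{\ge n}$ and $L^2_{\le n}$ be the subspaces of functions whose Fourier coefficients vanish below $n$ and above $n$, respectively.
Let $P$ be the projection onto $L^2_{\ge0}$, and put $\Sigma=1-2P$.
For a continuous map $f\colon\T\to GL(N,\C)$, the Toeplitz operator $T_f=Pf$ on $L^2_{\ge0}$ is Fredholm, and its index is minus the winding number of $\det f$ \cite{GK58}.

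Let $B$ be a compact smooth manifold, possibly with boundary.
A {\em Fermi projection} is a smooth map $p\colon\T\times B\to M(N,\C)$ whose values are orthogonal projections of rank $r$.
For an insulator on $\Z^d$, the space $B=\T^{d-1}$ consists of the momenta $k$ parallel to the cut, and $z\in\T$ is dual to the normal direction.
We write $E$ for the Bloch bundle, that is, the range of $p$, and $E_1$ for its restriction to $\{1\}\times B$.
The variable $k$ is often suppressed. Put
\[
 H=1-2p,\qquad T=T_H \ \text{ on } L^2_{\ge0},\qquad S=p\Sigma p \ \text{ on } pL^2 .
\]
Note that $H=H^*=H^{-1}$.
The operator $\Gamma=(1-p)\Sigma p=-2(1-p)[P,p]$ has the smooth integral kernel
\begin{equation}
\label{Gamma}
 \Gamma(z,w)=-2\,\frac{(1-p(z))\,p(w)}{1-z\bar w},
\end{equation}
and $1-S^2=\Gamma^*\Gamma$ on $pL^2$.
Hence the spectrum of $S$ in $(-1,1)$ consists of eigenvalues of finite multiplicity, with smooth eigenvectors, that can accumulate only at $\pm1$.
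We have $pT=Sp$ on $L^2_{\ge 0}$, $PS=TP$ on $pL^2$, and $PpP=(1-T)/2$.
It follows that, for $|\lambda|<1$, the map
\begin{equation}
\label{Y}
 Y=p\,\bigl(\tfrac{1-T}{2}\bigr)^{-1/2}
\end{equation}
is unitary from the $\lambda$-eigenspace of $T$ onto that of $S$.

\begin{definition}
Let $\lambda_j$ be the eigenvalues of $S(k)$ in $(-1,1)$, with orthonormal eigenvectors $\phi_j$.
The $\phi_j$ are the {\em entanglement modes}, and the numbers $\varepsilon_j=\log\frac{1+\lambda_j}{1-\lambda_j}$ form the {\em entanglement spectrum} \cite{Pe03}.
A {\em zero mode} is an element of $\Ker T(k)$.
A {\em crossing} is a point of the closed set $F=\{k\in B\mid \Ker T(k)\ne0\}$.
\end{definition}

Thus a crossing is a momentum at which the correlation matrix $PpP$ has the eigenvalue $\frac12$.
Adding empty bands means replacing $p$ by $p\oplus0$. It changes neither $E$ nor $S$.

\subsection{Symmetries}
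A {\em symmetry} $g$ of $p$ consists of a diffeomorphism $\tau$ of $B$, a sign $\eta$, and a smooth family $U(k)$ of unitary or antiunitary operators on $\C^N$ such that
\[
 U(k)\,p(z,k)\,U(k)^{-1}=p(z^g,\tau k).
\]
Here $z^g=z$ if $\eta=1$ and $z^g=\bar z$ if $\eta=-1$. We use this notation on all of $\D$.
The operator $\hat g$ on $L^2$ given by $(\hat g\psi)(z^g)=U(k)\psi(z)$ satisfies $\hat gH(k)=H(\tau k)\hat g$.
It preserves $L^2_{\ge0}$ and $L^2_{\le0}$ if $U$ is unitary and $\eta=1$, or if $U$ is antiunitary and $\eta=-1$.
In the other two cases it exchanges these subspaces, and we say that $g$ {\em reverses the cut}.

Inversion symmetry reverses the cut.
So does $PT$ symmetry, for which $U$ is complex conjugation, $\tau$ is the identity and $\eta=1$.
A projection with this symmetry is called {\em real}. In that case $E$ is the complexification of a real bundle $E^\R$.

\subsection{Wiener--Hopf factorizations}
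Consider the space
\[
 V(k)=\Ker T_{\bar zH}=\{\psi\in L^2_{\ge0}\mid H\psi\in L^2_{\le0}\}.
\]
The zero modes are the elements of $V$ with $H\psi\in L^2_{\le-1}$.
We identify a function on $\T$ with its harmonic extension to $\D$.

\begin{lemma}
\label{lemV}
Let $\psi,\psi'\in V$.
\begin{enumerate}
\item $\psi$ is smooth on $\D$. A section of $V$ that is smooth in $k$ for the $L^2$-norm is smooth in $(z,k)$.
\item The function $\psi^*H\psi'$ is constant on $\T$. It vanishes if $\psi'$ is a zero mode.
\item If $\psi(\zeta)=0$ for some $\zeta\in\D$, then $\chi=\psi/(z-\zeta)$ is a zero mode. If moreover $\psi$ is a zero mode, then so is $z\chi$.
\item For a symmetry $g$, put $g\psi=-\hat gH\psi$ if $g$ reverses the cut, and $g\psi=\hat g\psi$ otherwise. This is a bijection $V(k)\to V(\tau k)$, and $p\,g\psi=\hat g\,p\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\psi=PH(H\psi)$.
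The Fourier coefficients of $H$ and of its $k$-derivatives decay rapidly, so $PH$ maps $L^2_{\le0}$ boundedly into every $C^j(\T)$, smoothly in $k$.

(2) The function $\psi^*(H\psi')=(H\psi)^*\psi'$ has only nonpositive frequencies by the first expression, and only nonnegative ones by the second. For a zero mode $\psi'$ they are all negative.

(3) If $|\zeta|<1$, then $\chi\in L^2_{\ge0}$, and $1/(z-\zeta)$ has only negative frequencies on $\T$. Both claims follow.
If $|\zeta|=1$, we use the following fact.
\begin{equation}
\label{division}
 \text{Let $f=(z-\zeta)f'$ with $f'\in L^2$. Then }
 \begin{cases} f\in L^2_{\ge0}\ \Rightarrow\ f'\in L^2_{\ge0},\\ f\in L^2_{\le n}\ \Rightarrow\ f'\in L^2_{\le n-1}.\end{cases}
\end{equation}
Indeed, the Fourier coefficients satisfy $|f'_{j-1}|=|f'_j|$ whenever $f_j=0$, and they tend to zero.
Since $\chi$ is smooth, \eqref{division} applies to $\psi$ and to $H\psi$.

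(4) If $g$ reverses the cut, then $-\hat gH\psi\in L^2_{\ge0}$ and $H(-\hat gH\psi)=-\hat g\psi\in L^2_{\le0}$. The last assertion follows from $pH=-p$. The other case is immediate.
\end{proof}

Let $k\notin F$.
Then $V=T^{-1}(\C^N)$, where $\C^N$ denotes the constant functions, so $\dim V=N$.
By Lemma~\ref{lemV}(3), evaluation $V\to\C^N$ is bijective at every point of $\D$.
Let $G$ be the matrix whose columns are the images of the standard basis under $T^{-1}$.
It is invertible on $\D$, and $D=G^*HG$ is an invertible Hermitian matrix that is constant on $\T$.
With $A=G^{-1}$ we obtain the canonical Wiener--Hopf factorization $H=A^*DA$.
Following \cite{Ha23}, we extend $H$ and $p$ to $z\in\D$ by
\[
 H^e(z)=A(z)^*DA(z),\qquad p^e(z)=\text{the negative spectral projection of }H^e(z).
\]
Both are smooth on $\D\times(B\setminus F)$.
Since $H^eG=A^*D$ is antiholomorphic, it is the harmonic extension of $HG$. Thus
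\begin{equation}
\label{graph}
 H^e(z)\psi(z)=(H\psi)(z),\qquad \psi(z)^*H^e(z)\psi(z)=\psi(1)^*H(1)\psi(1)
\end{equation}
for $\psi\in V$ and $z\in\D$.

\begin{lemma}
\label{lemfold}
Let $g$ be a symmetry of $p$ and $k\notin F$. Then $\tau k\notin F$, and
\[
 U(k)\,p^e(z,k)\,U(k)^{-1}=p^e(z^g,\tau k)\qquad(z\in\D).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemV}(3), the space $(z-1)\Ker T$ consists of the elements of $V$ that vanish at $1$. The map $g$ preserves this condition, so $\tau k\notin F$.

Suppose that $g$ reverses the cut, and let $\psi\in V(k)$.
Harmonic extension commutes with $\hat g$, so \eqref{graph} gives
\[
 (g\psi)(z^g)=-UH^e(z,k)\psi(z),\qquad (Hg\psi)(z^g)=-U\psi(z).
\]
Applying \eqref{graph} to $g\psi$, we obtain
\[
 H^e(z^g,\tau k)=U\,H^e(z,k)^{-1}\,U^{-1}.
\]
If $g$ does not reverse the cut, the same computation gives this identity without the inverse on $H^e$.
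A Hermitian matrix and its inverse have the same negative spectral projection.
\end{proof}

At a crossing there is no canonical factorization. We shall use the following weaker condition.

\begin{definition}
We call $p$ {\em regular} at $k$ if there is no zero mode $\chi\ne0$ such that $z\chi$ is also a zero mode.
\end{definition}

This says that the Fredholm operator $T_{zH}$ is injective.
It is therefore an open condition, and it holds outside $F$.
By Lemma~\ref{lemV}(3), at a regular point no nonzero zero mode vanishes anywhere on $\T$.
Conversely, if $\chi$ and $z\chi$ are zero modes, then the zero mode $(z-1)\chi$ vanishes at $1$.
By Lemma~\ref{lemV}(2), a zero mode satisfies $|p\psi|^2=\frac12|\psi|^2$ pointwise on $\T$.
Hence $p$ is regular at $k$ if and only if evaluation at $z=1$ is injective on $\Ker S(k)=p\Ker T(k)$.
We denote the image of this evaluation by $Z(k)\subset E_1(k)$.

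\section{Entanglement--Wilson loop correspondence}
\label{Sect3}
In this section $N$, $r$ and $B$ are arbitrary.

\subsection{Setup}
A Fermi projection is called a {\em stack} if it does not depend on $z$.
It describes decoupled layers parallel to the cut.

\begin{theorem}[Gapped entanglement spectrum]
\label{thmGap}
If $p$ has no crossing, then $p$ is homotopic to a stack through Fermi projections of the same size that have all the symmetries of $p$.
Conversely, a stack has no crossing.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemfold}, the family $p^e(sz,k)$, $0\le s\le1$, is such a homotopy.
For a stack, $T^2=1$.
\end{proof}

In particular, a real $p$ has a crossing unless both $E^\R$ and its orthogonal complement are pulled back from $B$.
This applies whenever $d=r$ and the Euler number of $E^\R$ is nonzero.

We now describe what the crossings remember.
Let $\Pi_\theta\colon E_1(k)\to E_{(e^{i\theta},k)}$, $\theta\in\R$, be parallel transport along the circle for the Berry connection $p\circ d$.
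The {\em Wilson loop} is the unitary automorphism $\Hol=\Pi_{2\pi}$ of $E_1$.
For every symmetry, $U\Pi_\theta(k)=\Pi_{\eta\theta}(\tau k)U$.
We call an automorphism $R$ of $E_1$ {\em symmetric} if $UR(k)U^{-1}=R(\tau k)^\eta$ for every symmetry of $p$. The Wilson loop is symmetric.

For $k\notin F$, define a Hermitian operator on $E_1(k)$ by
\begin{equation}
\label{K}
 K(k)=\sum_j\frac{\phi_j(1)\,\phi_j(1)^*}{\sinh\varepsilon_j}
     =\sum_j\frac{1-\lambda_j^2}{2\lambda_j}\,\phi_j(1)\,\phi_j(1)^*.
\end{equation}
The convergence of this sum is part of Lemma~\ref{lemK}.

\begin{theorem}[Entanglement--Wilson loop correspondence]
\label{thmW}
Suppose that $p$ is regular at every $k\in B$.
There is a smooth unitary automorphism $W$ of $E_1$ with the following properties.
\begin{enumerate}
\item $W=(1-iK)(1+iK)^{-1}$ on $B\setminus F$.
\item $\Ker(1+W(k))=Z(k)$ for every $k\in B$.
\item $W$ is homotopic to $\Hol$ through symmetric unitary automorphisms.
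\end{enumerate}
\end{theorem}

Regularity can always be achieved by adding empty bands and making an arbitrarily small perturbation (Proposition~\ref{propreg}).

\subsection{Key construction}
\label{Sect3.2}
Assume that $p$ is regular on $B$.
The operator $T_{\bar zH}=T_{zH}^*$ is then surjective. Its index is $N$, because $\det H$ is constant.
So $V$ is a smooth vector bundle of rank $N$ on all of $B$. Put
\[
 V_-=\{\psi\in V\mid \psi(1)\in E_1\},\qquad
 \Phi_\theta\colon V_-\to E_1,\quad
 \Phi_\theta\psi=\Pi_\theta^{-1}\,p(e^{i\theta})\psi(e^{i\theta}).
\]
Let $\alpha=\Phi_0$ and $\beta=\partial_\theta\Phi_\theta|_{\theta=0}$.
Since $p(\partial_\theta p)p=0$, we have
\[
 \alpha\psi=\psi(1),\qquad \beta\psi=p(1)\,\partial_\theta\psi(e^{i\theta})|_{\theta=0}.
\]

\begin{lemma}
\label{lemframe}
\begin{enumerate}
\item $V_-$ is a smooth bundle of rank $r$, and $\Phi_\theta$ is invertible for $\theta\notin2\pi\Z$.
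\item $\Ker\alpha=(z-1)\Ker T$, and $\beta$ maps this space bijectively onto $Z$.
\item $|(\alpha+\theta\beta)\psi|^2=|\alpha\psi|^2+\theta^2|\beta\psi|^2$ for $\theta\in\R$ and $\psi\in V_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\psi\in V_-$, the constant in Lemma~\ref{lemV}(2) is $\psi^*H\psi=-|\psi(1)|^2$. This means that
\begin{equation}
\label{key}
 |\Phi_\theta\psi|^2=|\alpha\psi|^2+\bigl|(1-p(e^{i\theta}))\psi(e^{i\theta})\bigr|^2 .
\end{equation}

(1) If $\Phi_\theta\psi=0$ and $e^{i\theta}\ne1$, then \eqref{key} shows that $\psi$ vanishes at $1$ and at $e^{i\theta}$.
Then $\psi/(z-1)$ is a zero mode that vanishes at $e^{i\theta}$, so $\psi=0$ by regularity.
Hence $\dim V_-\le r$.
On the other hand, $V_-$ is the kernel of a bundle map from $V$ to a bundle of rank $N-r$.
So $\dim V_-=r$ everywhere, and the claim follows.

(2) The first statement follows from Lemma~\ref{lemV}(3).
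For a zero mode $\chi$, we have $\beta((z-1)\chi)=i\,p(1)\chi(1)$. By regularity, this vanishes only if $\chi=0$.

(3) The last term of \eqref{key} is $O(\theta^2)$. Differentiating at $\theta=0$ gives $\RE\langle\alpha\psi,\beta\psi\rangle=0$.
\end{proof}

For $k\notin F$, the family $\Phi_\theta$ is a frame of $E$ along the whole circle, made from the Wiener--Hopf factor $A^{-1}$.
By the lemma, this frame survives at a crossing, and it degenerates only at $z=1$.

\subsection{Computation of the matrix $K$}

\begin{lemma}
\label{lemK}
For $k\notin F$, the sum \eqref{K} converges absolutely and $\beta\alpha^{-1}=iK$.
Moreover, $\sum_j(1-\lambda_j^2)|\phi_j(1)|^2$ is bounded uniformly in $k\in B$.
\end{lemma}

\begin{proof}
Let $v\in E_1$, and put
\[
 h(z)=\frac{2(1-p(z))v}{z-1}=\Gamma(z,1)v .
\]
This function is smooth, $ph=0$, and $Hv=-v+(z-1)h$.
By \eqref{Gamma}, $\langle f,h\rangle=((\Gamma^*f)(1))^*v$ for every $f\in L^2$.
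The vectors $u_j=(1-\lambda_j^2)^{-1/2}\Gamma\phi_j$ form an orthonormal basis of $(\Ker\Gamma^*)^\perp$, and $\Gamma^*u_j=(1-\lambda_j^2)^{1/2}\phi_j$. Therefore
\[
 c_j:=\langle u_j,h\rangle=(1-\lambda_j^2)^{1/2}\phi_j(1)^*v .
\]
Bessel's inequality gives the uniform bound, and with it the convergence of \eqref{K} for $k\notin F$.

Now let $k\notin F$ and $\psi=\alpha^{-1}v$.
Write $\psi=v+(z-1)\chi$, where $\chi\in L^2_{\ge0}$ is smooth. Then $\beta\psi=i\,p(1)\chi(1)$.
We have
\[
 (z-1)(h+H\chi)=H\psi+v\in L^2_{\le0}.
\]
By \eqref{division}, $h+H\chi\in L^2_{\le-1}$, that is, $T\chi=-Ph$.
Multiplying by $p$ and using $ph=0$, we get
\[
 Sp\chi=-pPh=\tfrac12\,p\Sigma h=\tfrac12\,\Gamma^*h .
\]
Hence $p\chi=\frac12\Gamma^*\sum_j\lambda_j^{-1}c_ju_j$, where the sum converges in $L^2$.
Since $\Gamma^*$ is bounded from $L^2$ to the continuous functions, we may evaluate term by term at $z=1$. This gives $p(1)\chi(1)=Kv$.
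\end{proof}

\subsection{Proof of Theorem~\ref{thmW}}
\label{Sect3.4}
By Lemma~\ref{lemframe}(2), the maps $\alpha$ and $\beta$ have no common kernel.
By Lemma~\ref{lemframe}(3) and compactness of $B$, there is $c>0$ such that
\begin{equation}
\label{lower}
 |(\alpha+\theta\beta)\psi|\ge c|\theta|\,\|\psi\|\qquad(|\theta|\le1).
\end{equation}
The same identity shows that
\[
 W=(\alpha-\beta)(\alpha+\beta)^{-1}
\]
is unitary. Lemma~\ref{lemK} gives (1).
Since $1+W=2\alpha(\alpha+\beta)^{-1}$, the kernel of $1+W$ is $\beta(\Ker\alpha)=Z$. This is (2).

For (3), put $\Phi^s_\theta=(1-s)\Phi_\theta+s(\alpha+\theta\beta)$ for $0\le s\le1$.
Then $\Phi^s_\theta=\alpha+\theta\beta+O(\theta^2)$, uniformly in $s$ and $k$.
By \eqref{lower}, there is $\theta_0\in(0,1)$ such that $\Phi^s_\theta$ is invertible for $0<|\theta|\le\theta_0$.
Together with Lemma~\ref{lemframe}(1), this shows that
\[
 R(s,\theta)=\Phi^s_{-\theta}\,(\Phi^s_\theta)^{-1}
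\]
is an automorphism of $E_1$ for all $(s,\theta)$ with $\theta>0$ in the set
\[
 \Delta=\bigl(\{0\}\times[0,\pi]\bigr)\cup\bigl([0,1]\times[0,\theta_0]\bigr)\cup\bigl(\{1\}\times[0,1]\bigr).
\]
We have $R(1,1)=W$ and $R(0,\pi)=\Pi_{-\pi}^{-1}\Pi_\pi=\Hol$.
The polygonal path
\begin{equation}
\label{path}
 (0,\pi)\to(0,\theta_0)\to(1,\theta_0)\to(1,1)
\end{equation}
therefore gives a homotopy from $\Hol$ to $W$.

Let $g$ be a symmetry. For $\psi\in V_-$ we have $(g\psi)(1)=U\psi(1)$, so $g$ preserves $V_-$.
By Lemma~\ref{lemV}(4), $U\Phi^s_\theta(k)=\Phi^s_{\eta\theta}(\tau k)\,g$. Hence every $R(s,\theta)$ is symmetric.
Taking the unitary part in the polar decomposition commutes with inversion and with conjugation by $U$.
It turns our homotopy into one through symmetric unitaries.
\qed

\begin{corollary}
\label{corEuler}
Let $p$ be real and regular on $B$, and let $v$ be a continuous unit section of $E^\R_1$.
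Then $E^\R$ has a continuous section whose zero set is
\[
 \{-1\}\times\{k\in B\mid v(k)\in Z(k)\}.
\]
\end{corollary}

\begin{proof}
Parallel transport identifies $E^\R$ with $[0,2\pi]\times E^\R_1$, glued by $(2\pi,x)\sim(0,\Hol x)$.
By Theorem~\ref{thmW}(3), we may replace $\Hol$ by $W$, which is real.
The section $(1-t)Wv+tv$, where $t=\theta/2\pi$, vanishes exactly when $\theta=\pi$ and $Wv=-v$.
\end{proof}

If $B=\T^{d-1}$ and $r=d$, such a section $v$ always exists.
If moreover $E^\R$ is oriented and the zero set is finite, then the Euler number is the sum of the local degrees at these zeros.
So in every dimension it counts the momenta at which $\Ker S$ contains a mode with the prescribed value $v$.

\subsection{Regularization}

\begin{proposition}
\label{propreg}
For every Fermi projection $p$ there is a smooth family $p_\epsilon$ of Fermi projections, defined for small $\epsilon\geq0$, such that $p_0=p\oplus0$ and $p_\epsilon$ is regular on $B$ for $\epsilon>0$.
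The symmetries of $p$ extend to symmetries of all $p_\epsilon$. In particular, $p_\epsilon$ is real if $p$ is real.
\end{proposition}

\begin{proof}
Choose $M\ge1$ so that the Fourier coefficients of $p$ in $z$ satisfy $\sum_{|n|>2M}\|\hat p_n(k)\|<\frac12$ for all $k$.
For $0\le\epsilon<M^{-1/2}$, consider the real unit vector
\[
 q(e^{i\theta})=\bigl(\sqrt{1-M\epsilon^2},\ \epsilon\cos\theta,\ \epsilon\sin\theta,\ \dots,\ \epsilon\cos M\theta,\ \epsilon\sin M\theta\bigr),
\]
and put $p_\epsilon=qq^*\otimes p$.
A symmetry extends by multiplying the sine coordinates by $\eta$.
Under the identification $\phi\mapsto q\otimes\phi$, the operator $S$ of $p_\epsilon$ becomes $p\Sigma_\epsilon p$, where
\[
 \Sigma_\epsilon=(1-M\epsilon^2)\Sigma+\frac{\epsilon^2}{2}\sum_{0<|j|\le M}z^{-j}\Sigma z^j .
\]
This operator multiplies the $n$-th Fourier coefficient by a number $\sigma(n)$.
We have $\sigma(n)=1$ for $n\le-M-1$ and $\sigma(n)=-1$ for $n\ge M$.
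If $\epsilon>0$, then $\sigma(n)>\sigma(n+1)$ for $-M-1\le n\le M-1$.

Suppose that $p_\epsilon$ is not regular at $k$, with $\epsilon>0$.
Then there is $\phi\ne0$ in $pL^2$ such that $p\Sigma_\epsilon$ annihilates both $\phi$ and $z\phi$. Hence
\[
 0=\langle\phi,\Sigma_\epsilon\phi\rangle-\langle z\phi,\Sigma_\epsilon z\phi\rangle=\sum_n\bigl(\sigma(n)-\sigma(n+1)\bigr)|\phi_n|^2 .
\]
So $\phi=\phi_-+\phi_+$ with $\phi_-\in L^2_{\le-M-2}$ and $\phi_+\in L^2_{\ge M}$.
The equations $p\phi=\phi$ and $p(\phi_--\phi_+)=p\Sigma_\epsilon\phi=0$ give $p\phi_\pm=\phi/2$.
Thus $\langle\phi_-,p\phi_+\rangle=\frac14\|\phi\|^2$.
By the choice of $M$, however, $|\langle\phi_-,p\phi_+\rangle|<\frac14\|\phi\|^2$. This is a contradiction.
\end{proof}

\section{Euler number and crossings}
\label{Sect4}
We now turn to two-dimensional Euler insulators.

\subsection{Setup}

\begin{assumption}
\label{assumption}
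$B=\R/2\pi\Z$, the projection $p$ is real of rank two, and the plane bundle $E^\R$ is oriented.
\end{assumption}

The Wilson loop is then a map $B\to SO(2)$.
Its winding number is the Euler number $e$ of $E^\R$ \cite{APY19}, and we use this to fix the sign of $e$.

The antiunitary involution $\kappa\phi=\bar z\bar\phi$ commutes with $p$ and anticommutes with $\Sigma$, hence with $S$. This is the particle-hole symmetry of \cite{TO23}.
Let $k_0\in F$, and choose $\delta\in(0,1)$ so that $0$ is the only eigenvalue of $S(k_0)$ in $[-\delta,\delta]$.
For $k$ near $k_0$, the spectral subspaces $\cL(k)$ of $S(k)$ for $[-\delta,\delta]$ form a smooth vector bundle, since they are spectral subspaces of $pPp$ on the fixed space $L^2$.
In a smooth orthonormal frame fixed by $\kappa$, the matrix of $iS|_{\cL}$ is real and antisymmetric.

\begin{definition}
The {\em degree} $m(k_0)$ of the crossing $k_0$ is half the order of vanishing of $\det S(k)|_{\cL(k)}$ at $k_0$. It may be infinite.
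\end{definition}

If $m(k_0)$ is finite, then $k_0$ is isolated in $F$, the rank of $\cL$ is even, and $m(k_0)$ is the order of vanishing of the Pfaffian of $iS|_{\cL}$.
For example, a single pair of levels $\varepsilon\sim\pm c(k-k_0)^m$ with $c\neq0$ has degree $m$.

Suppose in addition that $p$ is regular at $k_0$. Then $\cL$ has rank two.
Choose a smooth orthonormal frame $f_1,f_2$ of $\cL$, fixed by $\kappa$, such that the real vectors $f_1(1),f_2(1)$ form a positively oriented basis of $E^\R_1$.
The vector $f_1-if_2$ is an eigenvector of $S(k)$.
Its eigenvalue $\lambda(k)$ is smooth and does not depend on the choice of the frame. We call it the {\em oriented branch}.

Next we define a local index by means of the extension.
Let $k\notin F$. By Lemma~\ref{lemfold}, $p^e(\cdot,k)$ is real, so $E^\R$ extends from the circle to an oriented plane bundle on $\D$.
Choose an oriented orthonormal frame on $\D$, and let $\omega(k)\in\R$ be the total angle through which $\Pi_\theta$, $0\le\theta\le2\pi$, rotates relative to this frame.
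Two such frames differ on $\T$ by a null-homotopic map to $SO(2)$, so $\omega(k)$ is well defined.
It is continuous on $B\setminus F$, and $\Hol(k)$ is the rotation by $\omega(k)$.
Since $\Hol$ is continuous on all of $B$, the one-sided limits of $\omega$ exist at an isolated crossing, and they differ by a multiple of $2\pi$.

\begin{definition}
The {\em index} of an isolated crossing $k_0$ is the integer
\[
 \iota(k_0)=\frac{\omega(k_0-0)-\omega(k_0+0)}{2\pi}.
\]
\end{definition}

\begin{theorem}[Euler number and crossings]
\label{thmEuler}
Under Assumption~\ref{assumption}, suppose that every crossing has finite degree.
Then $F$ is finite, and
\begin{equation}
\label{main}
 e=\sum_{k_0\in F}\iota(k_0).
\end{equation}
For each $k_0\in F$ the following hold.
\begin{enumerate}
\item $|\iota(k_0)|\le m(k_0)$ and $\iota(k_0)\equiv m(k_0)\pmod2$.
\item If $p$ is regular at $k_0$, then $\iota(k_0)=\frac12\bigl(\sgn\lambda(k_0+0)-\sgn\lambda(k_0-0)\bigr)$, where $\lambda$ is the oriented branch.
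\item If $m(k_0)=1$, then $p$ is regular at $k_0$, and so $\iota(k_0)=\sgn\lambda'(k_0)$.
\end{enumerate}
\end{theorem}

In particular, $\sum_{k_0\in F}m(k_0)\ge|e|$. This inequality holds trivially if some degree is infinite.

\subsection{Regular crossings}

\begin{lemma}
\label{lemregular}
Assertion (2) of Theorem~\ref{thmEuler} holds at every regular crossing of finite degree.
\end{lemma}

\begin{proof}
Restrict $p$ to a closed interval $I$ around $k_0$ on which it is regular and has no other crossing. We use the notation of Sect.~\ref{Sect3} over $I$.
The automorphisms $R(s,\theta)$ are real.
They preserve orientation, because they are homotopic to $\Hol$.
By the {\em angle} of a path of such automorphisms, we mean the total rotation angle of its orthogonal part.

Let $k\in I\setminus\{k_0\}$.
Then $\alpha$ is invertible, so $R$ is defined on the whole simply connected set $\Delta$, and $R(s,0)=1$.
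The matrices $R(1,\theta)$ are rotations without the eigenvalue $-1$.
Hence the angle of $R(1,\theta)$, $0\le\theta\le1$, is the number $\vartheta(k)\in(-\pi,\pi)$ such that $W(k)$ is the rotation by $\vartheta(k)$.

We claim that the angle of $R(0,\theta)$, $0\le\theta\le\pi$, is $\omega(k)$.
The $PT$ symmetry acts on $V_-$ by the antilinear involution $\psi\mapsto-\overline{H\psi}$. Let $V_-^\R$ be its fixed plane.
For $0\ne\psi\in V^\R_-$, the identities \eqref{graph} give $\bar\psi=-H^e\psi$ and $\psi^*H^e\psi<0$ on $\D$.
Thus $p^e\psi\ne0$, and since $1-H^e$ is positive on the range of $p^e$,
\[
 p^e\,\RE\psi=\tfrac12(1-H^e)\,p^e\psi\ne0\qquad\text{on }\D.
\]
On $\T$ the left side equals $p\psi$. So the real frame $\psi\mapsto p\psi$ extends over the disk.
In an orthonormal frame on the disk, write $\Pi_\theta=\rho(a(\theta))$, where $\rho(a)$ is the rotation by $a$ and $a(0)=0$.
Then $\Phi_\theta=\rho(-a(\theta))\,C(e^{i\theta})$, where $C$ is continuous and invertible on $\D$. Therefore
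\[
 R(0,\theta)=\rho(-a(-\theta))\,C(e^{-i\theta})\,C(e^{i\theta})^{-1}\rho(a(\theta)).
\]
Contracting $\D$ to a point deforms the middle two factors to the identity, and keeps the endpoints $\theta=0,\pi$ fixed.
The angle is therefore $a(\pi)-a(-\pi)=\omega(k)$, as claimed.

It follows that the angle of $R$ along the path \eqref{path} is $\vartheta(k)-\omega(k)$.
This path avoids $\theta=0$, so its angle is a continuous function on all of $I$.
Hence $\vartheta$ and $\omega$ have the same jump at $k_0$:
\begin{equation}
\label{jump}
 2\pi\iota(k_0)=\vartheta(k_0-0)-\vartheta(k_0+0).
\end{equation}

Let $J$ be the rotation by $\pi/2$ in $E_1^\R$, and let $b(k)$ be the determinant of $(f_1(1),f_2(1))$. It is continuous and positive near $k_0$.
The modes $\phi_\pm=(f_1\mp if_2)/\sqrt2$ have the eigenvalues $\pm\lambda$, and
\[
 \phi_+(1)\phi_+(1)^*-\phi_-(1)\phi_-(1)^*=-ib\,J .
\]
By Lemma~\ref{lemK}, the other modes make a bounded contribution to $K$ near $k_0$.
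Theorem~\ref{thmW}(1) gives $-iK=\tan(\vartheta/2)\,J$. Consequently,
\[
 \tan\frac{\vartheta(k)}2=-\frac{1-\lambda(k)^2}{2\lambda(k)}\,b(k)+O(1)\qquad(k\to k_0).
\]
So $\vartheta(k_0\pm0)=-\pi\sgn\lambda(k_0\pm0)$, and \eqref{jump} completes the proof.
\end{proof}

\begin{lemma}
\label{lemsimple}
A crossing of degree one is regular.
\end{lemma}

\begin{proof}
The determinant vanishes at least to the order $\operatorname{rank}\cL$, so $\cL$ has rank two.
Let $f_1,f_2$ be a smooth orthonormal frame fixed by $\kappa$, and put $\psi_j=Y^{-1}f_j$, with $Y$ as in \eqref{Y}.
The function $\langle f_1,Sf_2\rangle=\langle\psi_1,T\psi_2\rangle$ is purely imaginary and has a simple zero at $k_0$.
Since $T\psi_j=0$ at $k_0$, its derivative there is
\begin{equation}
\label{derivative}
 \int_\T\psi_1^*\,(\partial_kH)\,\psi_2 .
\end{equation}

Suppose that $k_0$ is not regular. Then $\Ker T$ is spanned by some $\chi$ and $z\chi$, so $\psi_j=a_j\chi$ with scalar polynomials $a_j$.
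Since $\kappa f_j=f_j$, the function $f_1^*f_2=2\bar a_1a_2|p\chi|^2=\bar a_1a_2|\chi|^2$ is real on $\T$.
As $\chi\ne0$ almost everywhere, $\bar a_1a_2$ is real on $\T$.
Then \eqref{derivative} is real. It is also purely imaginary and nonzero, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thmEuler}}
The set $F$ is compact and discrete, hence finite.
For an interval $I=[k_-,k_+]$ with endpoints outside $F$, let $2\pi\iota(I)$ be the angle of $\Hol$ along $I$, minus $\omega(k_+)-\omega(k_-)$.
Then $\iota(I)$ is an integer, and it is the sum of the indices of the crossings in $I$.
Taking for $I$ a full period gives \eqref{main}.
Assertions (2) and (3) are Lemmas~\ref{lemregular} and \ref{lemsimple}.

To prove (1), put $m=m(k_0)$, and take the family $p_\epsilon$ of Proposition~\ref{propreg}.
The bundle $\cL$ and the Pfaffian $\Pf(k,\epsilon)$ of $iS|_\cL$ are smooth in $(k,\epsilon)$ near $(k_0,0)$, and $\partial_k^m\Pf(k_0,0)\ne0$.
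Choose a small interval $I$ around $k_0$, containing no other crossing of $p$, and then a small $\epsilon>0$. We can arrange that $\partial^m_k\Pf(\cdot,\epsilon)$ has no zero in $I$, and that $\Pf(k_\pm,\epsilon')\neq0$ for $0\le\epsilon'\le\epsilon$.

Adding empty bands replaces $p^e$ by $p^e\oplus0$, so it does not change $\iota(I)$.
The integer $\iota(I)$ is continuous in $\epsilon'$, because $k_\pm$ never become crossings.
Hence $\iota(k_0)$ is the sum of the indices of the crossings of $p_\epsilon$ in $I$.

These crossings are the zeros of $\Pf(\cdot,\epsilon)$. They have finite degree, and by Rolle's theorem there are at most $m$ of them.
All of them are regular.
Near each one, $\Pf(\cdot,\epsilon)$ is the product of the oriented branch and a continuous function without zeros.
By Lemma~\ref{lemregular}, the index is $\pm1$ if $\Pf(\cdot,\epsilon)$ changes sign there, and $0$ if it does not.
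Thus $|\iota(k_0)|\le m$.
Moreover, $\iota(k_0)$ is odd exactly when $\Pf(k_-,0)$ and $\Pf(k_+,0)$ have opposite signs, that is, when $m$ is odd.
\qed

\begin{remark}
If $N=3$, every crossing has degree at least two.
Indeed, by Lemma~\ref{lemV}(2), the values of the zero modes at $z=1$ form an isotropic subspace for a Hermitian form of signature $(1,2)$.
This subspace has dimension at most one, so no crossing of finite degree is regular, and Lemma~\ref{lemsimple} applies.
\end{remark}

\section{Examples}
\label{Sect5}
We give two models with a single crossing, and use them to find the least total degree in each phase.
Fix a smooth function $t\colon[0,2\pi]\to[0,\frac\pi2]$ that equals $0$ near $0$ and $2\pi$, and equals $\frac\pi2$ near $\pi$.
We require that on $[0,\pi]$ it takes the value $\frac\pi4$ exactly once, with nonzero derivative.
Put $w=z$ for $k\le\pi$ and $w=1$ for $k>\pi$.
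Both models below are independent of $z$ for $k>\pi$, so they have no crossing there.

\subsection{Four-band example}
Let $u=(\cos t,\,w\sin t)\in\C^2$.
The projection $uu^*$ is smooth in $(z,k)$.
For $k\le\pi$, its operator $S$ is unitarily equivalent to
\[
 u^*\Sigma u=\cos^2t\;\Sigma+\sin^2t\;z^{-1}\Sigma z
\]
on scalar functions.
This operator is diagonal in the basis $z^n$. The eigenvalue on $z^{-1}$ is $\cos2t$, and all others are $\pm1$.
For $k\le\pi$, the Wilson loops of $uu^*$ and $1-uu^*$ are $\exp(-2\pi i\sin^2t)$ and $\exp(2\pi i\sin^2t)$.

Regard $uu^*$ as a real projection $p_4$ of rank two on $\C^2=\R^4$.
After complexification and a constant change of basis, $p_4$ is the direct sum of $uu^*$ and its complex conjugate.
Its only eigenvalues in $(-1,1)$ are $\pm\cos2t$, so it has one crossing, of degree one.
With the complex orientations, the Euler numbers of $p_4$ and $1-p_4$ are $(e,e')=(-1,1)$.

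\subsection{Three-band example}
Let
\[
 n=(\sin2t\,\RE w,\ \sin2t\,\operatorname{Im}w,\ \cos2t)\in S^2,\qquad p_3=1-nn^* .
\]
The map $n$ has degree $\pm1$ and $E^\R=n^*TS^2$, so $e=\pm2$.
Replacing $p$ by $1-p$ only changes the sign of $T$, so we may compute with $nn^*$. For $k\le\pi$,
\[
 n^*\Sigma n=\cos^22t\;\Sigma+\tfrac12\sin^22t\,\bigl(z^{-1}\Sigma z+z\Sigma z^{-1}\bigr).
\]
The eigenvalues on $z^{-1}$ and $1$ are $\pm\cos^22t$, and all others are $\pm1$.
So $p_3$ has one crossing, of degree two.

\subsection{The least number of crossings}

\begin{theorem}
\label{thmMin}
Let $p$ satisfy Assumption~\ref{assumption}, with $N\ge3$.
Among the real Fermi projections of size $N$ that are homotopic to $p$, the minimum of $\sum_{k_0\in F}m(k_0)$ equals
\[
 |e|\quad\text{if } N\ne4,\qquad\qquad \max(|e|,|e'|)\quad\text{if } N=4,
\]
where $e'$ is the Euler number of $1-p$.
The sum also takes arbitrarily large finite values in the same homotopy class.
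\end{theorem}

\begin{proof}
The lower bounds follow from Theorem~\ref{thmEuler}, applied to $p$ and, for $N=4$, to $1-p$.

For the upper bounds we use the standard classification of these phases (see \cite{BBS20}).
The Grassmannian of oriented planes in $\R^N$ is simply connected, so maps into it from the two-torus are classified by its second homotopy group.
The complete invariant is $e\in2\Z$ for $N=3$, the pair $(e,e')\in\Z^2$ with $e\equiv e'\pmod2$ for $N=4$, and $e\in\Z$ for $N\ge5$.

The models $p_3$ and $p_4$ are constant near $k=0$, so copies of them can be concatenated in the variable $k$.
Euler numbers and total degrees add under concatenation, and reversing $k$ changes the signs of the Euler numbers.
For $N=3$ we concatenate $|e|/2$ copies of $p_3$ or of its reverse.
For $N\ge5$ we concatenate $|e|$ copies of $p_4\oplus0$ or of its reverse.

For $N=4$, conjugate $p_4$ by a reflection of $\R^4$ that fixes the occupied plane at $k=0$ pointwise.
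This keeps $e$ and the entanglement spectrum, and changes the sign of $e'$.
Together with reversal, we obtain four models with $(e,e')=(\pm1,\pm1)$, each having one crossing of degree one.
Every pair $(e,e')$ of equal parity is a sum of $\max(|e|,|e'|)$ such vectors.

Finally, appending a model followed by its reverse keeps the homotopy class and increases the total degree.
\end{proof}

\end{document}
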